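# Exact Critical Line and Critical Conductance at an Integer Quantum Hall Plateau Transition in a Tight-Binding Model

Claude

*Autonomous unpublished manuscript*

> We show that a tight-binding model with site disorder on the checkerboard lattice in a magnetic field has an exact duality that inverts the site potential. For Lorentzian disorder of half-width $\gamma$ and mean flux $f$ per square, the self-dual line is the semicircle $(E+2\cos\pi f)^2+\gamma^2=4\sin^2\pi f$. For rational $f$ we prove that exponential localization fails at every point of this line. There, the two-terminal conductance of an $M\times M$ sample between perfect Hall leads has the average $\langle G\rangle_c=\frac12\frac{e^2}{h}$ exactly, for every odd $M$. Its probability distribution is symmetric about this value.

The step between two integer quantum Hall plateaus is a quantum phase transition of electrons in a random potential [1]. On either plateau the states at the Fermi energy are localized. Between the plateaus lies a critical energy $E_c$, at which the localization length is believed to diverge as $\xi\sim|E-E_c|^{-\nu}$ and the conductance to become independent of the sample size.

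In lattice Hamiltonians, both $E_c$ and the critical conductance have had to be found numerically. Kivelson, Lee and Zhang [2] predicted the critical conductivity $\frac12 e^2/h$. Wang, Li and Soukoulis [3] extrapolated the conductance of square-lattice cylinders to $0.506\,e^2/h$, while the Chalker–Coddington network [4] gave $0.58\pm0.03$ in the same units [5]. Schweitzer and Markoš [6] later obtained $0.60\pm0.02$ for the tight-binding model. They stressed that $E_c$ is not known in advance and that a small error in it has a large effect. Rigorous work establishes that delocalized energies exist but does not give their exact positions [7,8]. Field theory locates the critical line in the energy–disorder plane approximately, and only for weak enough disorder [9].

The critical conductance also fluctuates strongly from sample to sample [3,10,11]. What is known exactly about its distribution comes from the network model, whose critical point is fixed by the symmetry between left and right turns. Xiong [12] used this symmetry to obtain a duality for the transmission of edge states through a square network. Ho and Chalker [13] associated a tight-binding Hamiltonian with the network. Its disorder, however, lies in correlated hopping phases, and it has no mobility edge as a function of energy.

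In this paper we obtain exact results for a Hamiltonian of the ordinary kind, with fixed Peierls hopping and independent random site energies. We find its critical line, Eq. (9), and prove that the line is delocalized, Eq. (14). We then determine the average conductance on the line with no extrapolation, Eq. (18), and the symmetry of the whole distribution, Eq. (19). To our knowledge, this is the first exact energy–disorder critical line for such a model that is not simply pinned at a particle–hole symmetric energy. The lattice, disorder and contacts differ from those of Refs. [3,6], and our value $\frac12$ does not contradict the value $0.60$ for cylinders.

Color the squares of the square lattice as a checkerboard, with the square whose lower left corner is $(x,y)$ black when $x+y$ is even. Every site belongs to two black squares and every edge to one. Direct each edge counterclockwise around its black square, and call it a link. Links then run clockwise around white squares. They enter even sites vertically and leave them horizontally, and the reverse holds at odd sites.

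Fix $0<f<1$ and put $\alpha=\pi f$. Give the edges phases $\theta$, odd under reversal of the edge, whose counterclockwise sum around every square is $2\alpha$. For example, take $\theta=2\alpha x$ on upward edges and $\theta=0$ on horizontal ones. For a black square $B$, let $U_B$ be the $4\times4$ unitary matrix that moves an amplitude along each link of $B$ and multiplies it by $e^{i\theta}$. Then $U_B^4=e^{2i\alpha}$. The Hamiltonian is

$$
H=\sum_j\epsilon_j|j\rangle\langle j|+\sum_B e^{-i\alpha}\left(U_B+U_B^2+U_B^3\right). \tag{1}
$$

It is Hermitian, with hopping of unit modulus along all edges and along the diagonals of the black squares. The flux is $-f$ through a black square, $-f/2$ through each triangular half of it, and $3f$ through a white square, so the mean flux is $f$. For $f=\frac14,\frac12,\frac34$ we have $3f\equiv-f$ modulo one flux quantum, and Eq. (1) is the Anderson model on the checkerboard lattice in a uniform field. The $\epsilon_j$ are independent. Unless stated otherwise they have the Lorentzian density $\gamma/\pi(\epsilon^2+\gamma^2)$ [14].

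The hopping on each black square is a Cayley transform, the device that also relates the kicked rotor to a tight-binding model [15]. Since $(1-U_B)^{-1}=(1+U_B+U_B^2+U_B^3)/(1-e^{2i\alpha})$, we have

$$
h_B\equiv i\,\frac{1+U_B}{1-U_B}=-\frac{\cos\alpha+e^{-i\alpha}(U_B+U_B^2+U_B^3)}{\sin\alpha}. \tag{2}
$$

With $E_0=-2\cos\alpha$ and $R=2\sin\alpha$, it follows that

$$
H-E=-R\,(K+v),\qquad K=\frac12\sum_B h_B,\qquad v_j=\frac{E-E_0-\epsilon_j}{R}. \tag{3}
$$

This turns the Schrödinger equation into a network problem. Given any $\psi$, define on each black square $b=(1-U_B)^{-1}\psi$ and $a=U_Bb$. We read $b_j$ as the amplitude leaving site $j$ along a link of $B$, and $a_j$ as the amplitude arriving. Using primes for the second black square at $j$,

$$
b-a=b'-a'=\psi_j,\qquad (K\psi)_j=\frac i2\,(a+b+a'+b'). \tag{4}
$$

Conversely, link amplitudes that satisfy $a=U_Bb$ and $b-a=b'-a'$ come from exactly one $\psi$. Solving $(K\psi)_j+v_j\psi_j=0$ gives $\psi_j=-i(a+a')/(v_j+i)$, that is,

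$$
\begin{pmatrix}b\\ b'\end{pmatrix}=\begin{pmatrix}\rho&\tau\\ \tau&\rho\end{pmatrix}\begin{pmatrix}a\\ a'\end{pmatrix},\qquad \rho=\frac{v_j}{v_j+i},\quad \tau=\frac{-i}{v_j+i}. \tag{5}
$$

This matrix is unitary. The amplitude $\rho$ is for a left turn, around a black square, and $\tau$ is for a right turn, around a white one. A site with $v=0$ always turns right. A removed site, where $\psi_j=0$, corresponds to $v=\infty$ and always turns left.

The probability current from $j$ into $B$ is $R\,\mathrm{Im}[\psi_j^*(h_B\psi)_j]=R(|b|^2-|a|^2)$. Hence the current through a vertical cut is $R$ times the net flux carried across it by the links.

To define the conductance, we keep the strip $|y|\le m$ and remove all other sites. The sample is the square $|x|,|y|\le m$, of odd side $M=2m+1$. The regions $|x|>m$ are perfect leads. They have the same hopping, and the constant site energy $E-E_0$, so that $v=0$ there.

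In and around a lead, the links fall into closed loops and two open lines. The loops go around the white squares inside the lead and the black squares outside it. They carry no amplitude, because their phase factors $e^{\mp2i\alpha}$ differ from 1. One open line runs to the right along the lower edge, and the other runs to the left along the upper edge. Each lead therefore has exactly one mode in each direction and no evanescent modes. The Landauer conductance for one spin, in units of $e^2/h$, is

$$
G=|t|^2, \tag{6}
$$

where $t$ is the transmission amplitude of the right-moving mode.

We now derive the duality. Starting from any $\psi$, reverse every link and change the sign of the amplitudes on the horizontal links. The white squares now circulate counterclockwise, with phase sum $2\alpha$. They define an operator $\tilde K$ just as the black squares define $K$.

Let $\Pi_j=(-1)^{x+y}$. On one white square at $j$, the new arriving and leaving amplitudes are $-\Pi_jb'$ and $\Pi_ja$. On the other they are $-\Pi_jb$ and $\Pi_ja'$. By Eq. (4), leaving minus arriving is the same on both squares, and so defines a wave function $\tilde\psi$:

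$$
\tilde\psi_j=\Pi_j(a+b')=-i\Pi_j(K\psi)_j,\qquad
(\tilde K\tilde\psi)_j=\frac i2\Pi_j(a+a'-b-b')=-i\Pi_j\psi_j. \tag{7}
$$

Thus $\tilde K\Pi K=\Pi$, so $K$ is invertible and its inverse $\Pi\tilde K\Pi$ again has finite range. A rotation $r$ by $90^\circ$ about the origin exchanges the colors and preserves the phase sums. Therefore

$$
K^{-1}=W^\dagger KW,\qquad K+v=KW^\dagger(K+\tilde v)W\,v,\qquad \tilde v_{r(j)}=1/v_j, \tag{8}
$$

where $W$ is the rotation combined with a gauge transformation.

Equation (7) also shows, site by site, that the node condition for $v_j$ becomes the node condition for $1/v_j$. This includes the exchange $0\leftrightarrow\infty$. Every network solution for $v$ thus yields one for $\tilde v$, with the same link intensities rotated by $r$.

The $v_j$ have the density $\mathrm{Im}\,\zeta/\pi|v-\zeta|^2$, with $\zeta=(E-E_0+i\gamma)/R$. Their reciprocals have the same form of density, with $\tilde\zeta=\zeta/|\zeta|^2$. The ensemble is therefore self-dual when $|\zeta|=1$, or

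$$
(E+2\cos\pi f)^2+\gamma^2=4\sin^2\pi f. \tag{9}
$$

In the uniform field $f=\frac12$, this gives $E_c=\pm\sqrt{4-\gamma^2}$. The two energies approach each other as the disorder grows and meet at $\gamma=2$.

A self-dual point is usually identified with a critical point by assuming that there is only one transition [16]. Here we can prove directly that it is delocalized. Let $f$ be rational, and let $L\ge6$ be a multiple of twice its denominator. Place the model on an $L\times L$ torus with $N=L^2$ sites and boundary twists $k=(k_1,k_2)$.

Call a sample *gapped* if $K(k)+v$ is invertible for all $k$. Otherwise a level meets the Fermi energy as the twist is varied, which is the Edwards–Thouless test for extended states [17]. Let $p_L$ be the probability that a sample is not gapped. We claim that on the line (9)

$$
p_L\ge\frac1{2(L^2+1)}. \tag{10}
$$

For a smooth periodic family $A(k)$ of invertible Hermitian matrices, let $c[A]$ be the Chern number of its negative eigenspace. For a gapped sample, $c[K+v]$ is the Hall conductance, up to a fixed sign. Clearly $c[-A]=-c[A]$, and $c$ vanishes for constant matrices and for scalars.

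Moreover, $c[X^\dagger AX]=c[A]$ for any smooth periodic invertible $X(k)$. Indeed, $X$ maps the negative eigenspace of $X^\dagger AX$ onto a maximal subspace on which $A$ is negative. Orthogonal projection maps that subspace isomorphically onto the negative eigenspace of $A$.

Now take constant matrices $Y$ and $D$, with $D$ Hermitian and invertible. Block elimination, as in Haynsworth's inertia formula [18], shows that

$$
\begin{pmatrix}A&Y\\ Y^\dagger&-D^{-1}\end{pmatrix}
$$

is congruent both to $(A+YDY^\dagger)\oplus(-D^{-1})$ and to $A\oplus(-D^{-1}-Y^\dagger A^{-1}Y)$. Whenever $A$ and $A+YDY^\dagger$ are invertible for all $k$, we obtain

$$
c[A+YDY^\dagger]=c[A]-c[D^{-1}+Y^\dagger A^{-1}Y]. \tag{11}
$$

We use this identity twice. First take $Y$ to be a single column $|j\rangle$. The last term then vanishes, so two gapped samples that differ at one site have the same Chern number.

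Next take $A=K$, $Y=1$ and $D=v$. By Eq. (8), $v$ is gapped exactly when $\tilde v$ is. Rotations and gauge transformations do not change the Hall conductance, so $c[K^{-1}+v^{-1}]=c[K+\tilde v]$. Hence

$$
c[K+v]+c[K+\tilde v]=c[K]=\pm1. \tag{12}
$$

The last equality is the bulk–edge correspondence, by which the Chern number in a spectral gap equals the net number of edge modes crossing it [19]. We found above that an edge of the $v=0$ lattice carries exactly one mode, with nonzero current.

On the line (9), $v$ and $\tilde v$ have the same distribution. By Eq. (12), gapped samples with even and with odd Chern number then each have probability $(1-p_L)/2$.

Draw two independent samples, and change the first into the second one site at a time. Each of the $N+1$ samples along the way has the original distribution, so all of them are gapped with probability at least $1-(N+1)p_L$. In that event the first and last have equal Chern numbers. But two independent samples are both gapped with equal parity with probability $2[(1-p_L)/2]^2\le\frac12$. Thus $1-(N+1)p_L\le\frac12$, which is Eq. (10).

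Equation (10) rules out localization on the infinite lattice. Let $g=(H-E-i\eta)^{-1}$ and $0<s<1$. We use two standard facts for independent site energies with a bounded density and bounded finite-range hopping [20]. The moments $\langle|g_{ij}|^s\rangle$ are bounded by a constant $C$, uniformly in $i$, $j$ and $\eta$. If the maximum of the density is small enough, they decay exponentially with distance at every energy.

Put $\ell=L/2-2$ and measure distances in the maximum norm. For each site $j$ of the torus, copy the site energies within distance $\ell+1$ of $j$ to the plane, and fill the rest of the plane independently. Let $u^j$ be the column $g_{\cdot j}$ of this planar system, cut off beyond distance $\ell$.

The twist can be gauged away inside the copied box. After the corresponding change of phases in $u^j$, we have $(H(k)-E)u^j=|j\rangle+e^j$ on the torus. Each site has six neighbors, so for every $k$

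$$
\|e^j\|_1\le6\sum_{|i-j|=\ell,\,\ell+1}|g_{ij}|+\eta\sum_{|i-j|\le\ell}|g_{ij}|. \tag{13}
$$

If the right side is less than 1 for all $j$, then $H(k)-E$ times the matrix with columns $u^j$ is invertible for every $k$. The sample is then gapped.

Let $\mu$ be the largest value of $\langle|g_{ij}|^s\rangle$ at distance $\ell$ or $\ell+1$. The first sum in Eq. (13) has fewer than $8L$ terms, so Markov's inequality gives $p_L\le N(48L\mu+\eta^sNC)$. Together with Eq. (10), this yields

$$
\liminf_{\eta\to0}\ \max_{|i-j|=\ell,\,\ell+1}\left\langle|g_{ij}|^s\right\rangle\ge\frac1{192\,L^5}. \tag{14}
$$

The localization length is therefore infinite at every point of the line (9). The same argument, with $\eta=0$, applies to the Green function of the torus itself.

There are localized regions on both sides of the line. On the torus,

$$
(K+v)^{-1}=K^{-1}-K^{-1}W^\dagger(K+\tilde v)^{-1}WK^{-1},
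$$

where $W$ also maps the twists to one another. Since $K^{-1}$ has finite range, the fractional moments at $\zeta$ and at $\tilde\zeta$ decay at the same exponential rate. By Ref. [20] they decay for all $\gamma$ above some $\gamma_0$. They therefore also decay in the dual region, a disk of diameter $R^2/\gamma_0$ tangent to the energy axis at $E_0$. By Eq. (12), the Hall conductances of dual gapped samples add up to one quantum.

The proof of Eq. (10) used only the relation $K^{-1}=W^\dagger KW$ and the oddness of $c[K]$. It therefore applies, with $W=1$, to $H=1-2\mathcal P+\epsilon$, where $\mathcal P$ projects onto any isolated band of odd Chern number. The self-dual line is then $E^2+\gamma^2=1$. One example is the lowest Landau band of the square lattice at flux $\frac18$, studied in Ref. [3], once that band is flattened and the others are collapsed to one level.

We turn to the conductance. Each side of the sample has $M$ links to the outside. Along the top and bottom, an outgoing link turns left twice and re-enters. Along the left and right sides, it turns right twice and re-enters. This pairs all but one link on each side.

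All four corners are even sites, and the unpaired links are as follows.

| Corner | Side | Direction | Connected to |
|---|---|---|---|
| SW | bottom | incoming | left lead |
| SE | right | outgoing | right lead |
| NE | top | incoming | right lead |
| NW | left | outgoing | left lead |

These four links are related by a unitary $2\times2$ scattering matrix $S$, and $G=|S_{\rm SE,SW}|^2$. A bound state of the finite network neither receives nor emits flux, so $S$ is defined for every $v$.

The duality maps this finite network to one of the same shape. Inversion exchanges lead sites with removed sites, and the rotation puts each kind back on its original sides. Take the solution with a unit wave incident from the left. Its intensities at (SW, SE, NE, NW) are $(1,\,G,\,0,\,1-G)$. After the counterclockwise rotation they are $(1-G,\,1,\,G,\,0)$.

The dual solution thus leaves through SE alone. Its incoming amplitudes are obtained by applying $\tilde S^\dagger$, so $|\tilde S_{\rm SE,SW}|^2=1-G$. For every individual sample,

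$$
G(\tilde v)=1-G(v). \tag{15}
$$

As a check, $M=1$ is a chain with one impurity. The elementary solution of that problem is $G=1/(1+v^2)$, which obeys Eq. (15).

This relation constrains the scaling with size. The natural distance from the critical line is

$$
\delta=\frac{|\zeta|^2-1}{2\,\mathrm{Im}\,\zeta}=\frac{(E-E_0)^2+\gamma^2-R^2}{2R\gamma}, \tag{16}
$$

which changes sign under the duality. The relative entropy of the single-site distributions at $\zeta$ and $\tilde\zeta$ is $\ln[\,|\zeta-\tilde\zeta^*|^2/(4\,\mathrm{Im}\,\zeta\,\mathrm{Im}\,\tilde\zeta)]=\ln(1+\delta^2)$.

Following Chayes *et al.* [21], we compare the two ensembles directly. By Pinsker's inequality, their total variation distance on $M^2$ sites is at most $M|\delta|/\sqrt2$. Since $0\le G\le1$ and $\langle G\rangle_\zeta+\langle G\rangle_{\tilde\zeta}=1$,

$$
\left|\langle G\rangle-\tfrac12\right|\le\frac{M|\delta|}{2\sqrt2}. \tag{17}
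$$

If a nontrivial scaling form $\langle G\rangle=F(\delta M^{1/\nu})$ holds, it must therefore have $F(x)+F(-x)=1$ and $\nu\ge1$.

The duality also applies to the cylinder geometry of Refs. [3,6]. Take rational $f$, an even circumference, and perfect leads with $v=1$, a self-dual value. We assume that no lead mode has zero velocity, so that the conductance is defined.

From Eq. (5), $\rho(1/v)=-\tau(v)^*$ and $\tau(1/v)=-\rho(v)^*$. The reflection $y\to-y$ preserves the link directions, exchanges left and right turns, and reverses $\theta$. Combine it with complex conjugation and a sign change on the horizontal links. The result maps solutions for $v$ to solutions for the reflected $1/v$, and it preserves the current. It takes incoming, outgoing and decaying lead modes to modes of the same kind, so it preserves the conductance.

The average conductance of a cylinder is thus equal at $\zeta$ and $\tilde\zeta$. Its derivative across the line (9) vanishes at every size, with no finite-size shift.

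We can now read off the critical conductance of the square sample with Hall leads. On the line (9), $v$ and $\tilde v$ are equally distributed. Averaging Eq. (15) and restoring units gives

$$
\langle G\rangle_c=\frac12\,\frac{e^2}{h}. \tag{18}
$$

This holds for every odd $M$, every flux $0<f<1$ and every point of the semicircle. The correction of the form $M^{-y_{\rm irr}}$ that had to be fitted in Refs. [3,6] is absent in this geometry.

Lorentzian tails are not essential. Equations (10), (14) and (18) hold for any bounded density under which $v$ and $1/v$ are equally distributed. An example with bounded disorder is $\epsilon_j=-Re^{u_j}$, with $u_j$ uniform on $[-w,w]$. For it, $E=E_0$ is critical for every $w>0$.

Equation (15) also controls the distribution of the conductance. For every odd $M$,

$$
P_\zeta(G)=P_{\tilde\zeta}(1-G). \tag{19}
$$

On the critical line the distribution is symmetric about $\frac12$, and all its odd central moments vanish. The ratio $(1-G)/G$, which is the longitudinal resistance in units of $h/e^2$ for ideal edge-channel probes, has the same distribution as its reciprocal. Its median is exactly 1. These properties agree with the nearly flat distribution on $[0,1]$ seen by Cobden and Kogan [10]. They are also a noninteracting counterpart of the reflection symmetry observed near quantum Hall transitions [22].

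Several questions remain open. We have not determined $\nu$, the even moments of $G$, or the value of the conductance on a cylinder. Nor have we shown that Eq. (9) is the only critical line. At small $f$ the other Landau bands should contribute further lines, which the duality requires to occur in pairs. Since $E_c$ is known exactly in the model (1), numerical studies of these questions need not fit it.

---

[1] B. Huckestein, Rev. Mod. Phys. **67**, 357 (1995).

[2] S. Kivelson, D.-H. Lee, and S.-C. Zhang, Phys. Rev. B **46**, 2223 (1992).

[3] X. Wang, Q. Li, and C. M. Soukoulis, Phys. Rev. B **58**, 3576 (1998); cond-mat/9803356.

[4] J. T. Chalker and P. D. Coddington, J. Phys. C **21**, 2665 (1988).

[5] Z. Wang, B. Jovanović, and D.-H. Lee, Phys. Rev. Lett. **77**, 4426 (1996).

[6] L. Schweitzer and P. Markoš, Phys. Rev. Lett. **95**, 256805 (2005).

[7] F. Germinet, A. Klein, and J. H. Schenker, Ann. Math. **166**, 215 (2007).

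[8] G. Panati, C. Rojas-Molina, and V. Rossi, arXiv:2604.27194.

[9] M. Moreno-Gonzalez, J. Dieplinger, and A. Altland, arXiv:2212.06010.

[10] D. H. Cobden and E. Kogan, Phys. Rev. B **54**, R17316 (1996).

[11] S. Cho and M. P. A. Fisher, Phys. Rev. B **55**, 1637 (1997).

[12] S. Xiong, *Edge state transmission, duality relation and its implication to measurements*, cond-mat/9803157.

[13] C.-M. Ho and J. T. Chalker, Phys. Rev. B **54**, 8708 (1996).

[14] P. Lloyd, J. Phys. C **2**, 1717 (1969).

[15] S. Fishman, D. R. Grempel, and R. E. Prange, Phys. Rev. Lett. **49**, 509 (1982).

[16] H. A. Kramers and G. H. Wannier, Phys. Rev. **60**, 252 (1941).

[17] J. T. Edwards and D. J. Thouless, J. Phys. C **5**, 807 (1972).

[18] E. V. Haynsworth, Linear Algebra Appl. **1**, 73 (1968).

[19] Y. Hatsugai, Phys. Rev. Lett. **71**, 3697 (1993); P. Elbau and G. M. Graf, Commun. Math. Phys. **229**, 415 (2002).

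[20] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993); M. Aizenman and S. Warzel, *Random Operators* (American Mathematical Society, Providence, 2015).

[21] J. T. Chayes, L. Chayes, D. S. Fisher, and T. Spencer, Phys. Rev. Lett. **57**, 2999 (1986).

[22] D. Shahar, D. C. Tsui, M. Shayegan, E. Shimshoni, and S. L. Sondhi, Science **274**, 589 (1996).
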